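# Affine strict polynomial functors and spectra: a short proof for $d<p$ and a counterexample for $d\ge p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chałupnik's main theorem on $\infty$-affine strict polynomial functors of degree $d$ over $\mathbb F_q$ asserts that their perfect derived category embeds in the derived category of ordinary functors whenever $d\le q$. We show that it holds exactly when $d$ is less than the characteristic $p$. For $d<p$ we prove it by writing down one explicit bimodule. For $d\ge p$ we disprove it using the Steenrod operation $P^0$. We also give a short proof, for all $d\le q$, of the companion embedding theorem for spectra.

## 1. Introduction

Let $k$ be a field with $q$ elements and characteristic $p$, and let $d\geq 1$. Let $\mathcal F$ be the category of functors from finite-dimensional $k$-vector spaces to $k$-vector spaces. Let $\mathcal P_d$ be the category of strict polynomial functors of degree $d$, with arbitrary values. The forgetful functor $f:D\mathcal P_d\to D\mathcal F$ has a right adjoint $\mathbf Ra$. Write $I$ for the identity functor, $T=I^{\otimes d}$, and $\Gamma^{d,V}=\Gamma^d(V^*\otimes I)$. Put
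$$A=k[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots),\qquad |x_i|=2p^{i-1}.$$
Franjou, Lannes and Schwartz [FLS] proved that $A\cong\operatorname{Ext}^*_{\mathcal F}(I,I)$. (The degree of $x_i$ is misprinted as $2p^i$ in [Ch].)

Let $\mathcal H$ be the graded category of finite-dimensional vector spaces with
$$\mathcal H(V,V')=\Gamma^d(\operatorname{Hom}(V,V')\otimes A).$$
Its modules are the *$\infty$-affine strict polynomial functors* of [Ch]. Let $\operatorname{perf}\mathcal H\subset D\mathcal H$ be the thick subcategory generated by the representable modules $h^V$. Extension of scalars $z^*:D\mathcal P_d\to D\mathcal H$ sends $\Gamma^{d,V}$ to $h^V$. Its right adjoint $t^*$ is restriction.

### Previous results

Franjou, Friedlander, Scorichenko and Suslin [FFSS] compared Ext groups in $\mathcal P_d$ and $\mathcal F$ for $d\le q$. Chałupnik [Ch1] and Touzé [To2] determined the effect of Frobenius twist on Ext groups. The main theorem of [Ch], Theorem 3.7, asserts the following categorical refinement for all $d\le q$.

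> **(M)** Derived tensor product with a suitable dg bimodule gives a functor $f^{af}:D\mathcal H\to D\mathcal F$, with right adjoint $a^{af}$, such that $f^{af}z^*\cong f$ and $t^*a^{af}\cong\mathbf Ra$. On $\operatorname{perf}\mathcal H$ the unit is invertible and $f^{af}$ is fully faithful.

The bimodule there comes from a formality theorem, [Ch, Theorem 3.4]. The same paper factors $f$ through a category of spectra (Theorems 4.6 and 5.2) and compares the two factorizations (Theorem 6.2). Its arguments, the only ones I know of, use Touzé's universal classes, the collapse theorem of [Ch1, To2], the affine theory of [Ch2], and Hovey's model structures [Ho].

### What is new

The category of spectra $\mathcal S_d$ and the functor $\Sigma^\infty:D\mathcal P_d\to\mathcal S_d$ are defined in §3. Call a complex in $\mathcal P_d$ *finite* if it is bounded with finite-dimensional values. Let $\mathcal S_d^{fin}$ be the thick subcategory generated by the $\Sigma^\infty F$ with $F$ finite.

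**Theorem A.** *If $d<p$, then (M) holds. Moreover $f^{af}=f^{st}\gamma$, where $f^{st}$ is the functor of Theorem C and $\gamma:D\mathcal H\to\mathcal S_d$ is fully faithful. The functor $\gamma$ satisfies $\gamma z^*\cong\Sigma^\infty$ and restricts to an equivalence $\operatorname{perf}\mathcal H\simeq\mathcal S_d^{fin}$.*

**Theorem B.** *Let $d\ge p$. There is no functor $\Theta:D\mathcal H\to D\mathcal F$, induced by a dg bimodule, that is fully faithful on $\operatorname{perf}\mathcal H$ and satisfies $\Theta(h^V)\cong\Gamma^{d,V}$ for all $V$.*

**Theorem C.** *For a finite complex $F$ and any spectrum $M$,*
$$\operatorname{Hom}_{\mathcal S_d}(\Sigma^\infty F,M)\cong\operatorname{colim}_r\operatorname{Hom}_{D\mathcal P_{dp^r}}(F^{(r)},M_r).\tag{1}$$
*There is a functor $f^{st}:\mathcal S_d\to D\mathcal F$ with a right adjoint, and $f^{st}\Sigma^\infty\cong f$. If $d\le q$, then $f^{st}$ is fully faithful on $\mathcal S_d^{fin}$.*

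Thus **I do not prove (M) in the stated range $d\le q$, because it is false for $p\le d\le q$.** Theorem B refutes both Theorem 3.4 and Theorem 3.7 of [Ch], already for $k=\mathbb F_2$ and $d=2$. To my knowledge it is new.

Theorem A covers every case in which (M) is true. For Theorems A and C the proofs are new. They use no result of [Ch, Ch1, Ch2], no universal classes and no model categories.

## 2. Quoted results

We use the basic properties of $\mathcal P_d$ from [FS]. It is the module category of a Schur algebra, so it has finite global dimension. The $\Gamma^{d,V}$ are projective generators, and $\operatorname{Hom}(\Gamma^{d,V},F)=F(V)$. Dually, $S^d(V\otimes I)$ is injective, and $\operatorname{Hom}(F,S^d(V\otimes I))=F(V^*)^*$. We also use standard facts about dg categories and compactly generated categories [Ke1, Ke2, Ne], and the following five results.

**(Q1) Comparison** [FFSS, Theorem 3.10]. If $d\le q$ and $F,F'\in\mathcal P_d$ have finite-dimensional values, the natural map
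$$\operatorname{colim}_r\operatorname{Ext}^*_{\mathcal P_{dp^r}}(F^{(r)},F'^{(r)})\to\operatorname{Ext}^*_{\mathcal F}(F,F')$$
is bijective. This is also an input of [Ch]. Our proof of (M) needs it only for $F=F'=I$.

**(Q2) Künneth formula** [FFSS, Theorem 1.7 and Corollary 1.8]. Tensor products and permutations give an isomorphism $\operatorname{Ext}^*_{\mathcal F}(I,I)^{\otimes d}\rtimes\mathfrak S_d\cong\operatorname{Ext}^*_{\mathcal F}(T,T)$.

**(Q3) Troesch's theorem for one twist** [Tr; see also To1, §3]. Let $N$ be finite-dimensional, and let $\partial$ be the derivation of $S^*(k[x]/(x^p)\otimes N)$ induced by multiplication by $x$. The cokernel of the $p$-th power embedding
$$S^n(1\otimes N)^{(1)}\to S^{pn}(k[x]/(x^p)\otimes N)$$
is free over $k[\partial]/(\partial^p)$.

The last two results are used only for Theorem B.

**(Q4) Betley–Suslin** [Be; FFSS, Appendix]. For large $n$, evaluation $\operatorname{Ext}^2_{\mathcal F}(I,I)\to\operatorname{Ext}^2_{GL_n(k)}(k^n,k^n)$ is bijective.

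**(Q5) $P^0$ is the identity** [SE, Chapter VII]. Let $G$ be a finite group, $C=\mathbb Z/p$ and $y\in H^2(G;\mathbb F_p)$. The total power $P(y)\in H^{2p}(G\times C;\mathbb F_p)$ equals $y\times w$ plus terms of $G$-degree greater than $2$. Here $w$ is a fixed generator of $H^{2p-2}(C;\mathbb F_p)$.

## 3. Spectra: proof of Theorem C

A *spectrum* of degree $d$ is a sequence of complexes $M_r$ in $\mathcal P_{dp^r}$, for $r\ge0$, with chain maps $M_r^{(1)}\to M_{r+1}$. Spectra are the complexes of an abelian category. Let $\mathcal D$ be its derived category.

For a complex $F$ in $\mathcal P_{dp^j}$, let $L_jF$ be the spectrum with $F^{(r-j)}$ in each level $r\ge j$ and zero below. Both $L_j$ and its right adjoint $M\mapsto M_j$ are exact, so
$$\operatorname{Hom}_{\mathcal D}(L_jF,M)=\operatorname{Hom}_{D\mathcal P_{dp^j}}(F,M_j).$$
Hence the $L_jF$ with $F$ finite are compact generators of $\mathcal D$. The cone of $L_{j+1}F^{(1)}\to L_jF$ is $F$ placed in the single level $j$. Let $\mathcal N$ be the localizing subcategory generated by these compact cones, and put
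$$\mathcal S_d=\mathcal D/\mathcal N,\qquad \Sigma^\infty=L_0 .$$
Then $\mathcal S_d$ is compactly generated and the quotient functor preserves sums. The subcategory $\mathcal N$ contains every spectrum that is acyclic in almost all levels, and every increasing union of a sequence of such spectra.

This is the category $\mathcal{DSP}_d$ of [Ch]. Indeed, Hovey's stable category is by definition the localization of the levelwise one at the maps $L_{j+1}F^{(1)}\to L_jF$. To fit Hovey's axioms, [Ch] replaces the twist bimodule by a quasi-isomorphic one, which does not change the levelwise derived category.

Fix a finite $F$, and let $h(M)$ be the right side of (1), so that
$$h(M)=\operatorname{colim}_r\operatorname{Hom}_{\mathcal D}(L_rF^{(r)},M).$$
The functor $h$ is cohomological, preserves sums, and kills spectra concentrated in one level. It therefore kills $\mathcal N$.

The maps $L_rF^{(r)}\to L_0F$ are invertible in $\mathcal S_d$, so there is a natural map $h(M)\to\operatorname{Hom}_{\mathcal S_d}(L_0F,M)$.

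* It is surjective. Given a roof $L_0F\leftarrow Y\to M$ whose left arrow has cone in $\mathcal N$, the canonical element of $h(L_0F)$ lifts to $h(Y)$.
* It is injective. A map that vanishes in the quotient factors through an object of $\mathcal N$.

This proves (1).

Frobenius twist is invertible on $\mathcal F$, so we can define
$$f^{st}(M)=\operatorname{colim}_r f(M_r)^{(-r)}.$$
This functor is exact, preserves sums and kills $\mathcal N$. It descends to $\mathcal S_d$, where it has a right adjoint by Brown representability. Clearly $f^{st}\Sigma^\infty\cong f$. For $F,F'\in\mathcal P_d$ with finite-dimensional values, (1) identifies the map induced on $\operatorname{Hom}^*(\Sigma^\infty F,\Sigma^\infty F')$ with the map in (Q1). For $d\le q$, full faithfulness on $\mathcal S_d^{fin}$ follows by taking cones and summands. ∎

## 4. Proof of Theorem A

The idea is to make $A$ act strictly on a model of $\Sigma^\infty I$. The model is assembled from Troesch's complexes [Tr], and the parity argument at the end of the next proof is from [FS, To1].

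**Lemma 1.** *There are a spectrum $J$ of degree $1$, an action of the graded algebra $A$ on $J$ by chain maps of spectra, and a map $\iota:\Sigma^\infty I\to J$, with the following properties.*

1. *$J$ is an increasing union of subspectra $J^{[m]}$ containing the image of $\iota$, and $\Sigma^\infty I\to J^{[m]}$ is a quasi-isomorphism in levels $\ge m$. In particular, $\iota$ is invertible in $\mathcal S_1$.*
2. *The action map $A\to\operatorname{End}^*_{\mathcal S_1}(J)$ is bijective.*

*Proof.* Give $x_i$ weight $p^{i-1}$. For $a\in A$, let $S(a)$ be the algebra endomorphism of $S^*(A\otimes I)$ induced by multiplication by $a$. Define operators $D_{i,j}$ by
$$S(1+tx_i)=\sum_j t^jD_{i,j}.$$
All these operators commute. Since $(1+tx_i)^p=1$, we have $D_{i,j}^p=0$ for $j>0$. Put
$$B_r=S^{p^r}(A\otimes I),\qquad \delta_r=\sum_{i=1}^rD_{i,p^{r-i}} .$$
Then $\delta_r^p=0$, and $\delta_r$ raises weight by $p^{r-1}$. Let $J_r^{2n}$ and $J_r^{2n+1}$ be the parts of $B_r$ of weights $np^r$ and $np^r+p^{r-1}$. The differentials of $J_r$ are alternately $\delta_r$ and $\delta_r^{p-1}$. In particular, $J_0=A\otimes I$ with zero differential.

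Let $\varphi:B_r^{(1)}\to B_{r+1}$ be the multiplicative map with $a\otimes v^{(1)}\mapsto(a\otimes v)^p$ for each monomial $a$. We have $D_{i,pj}\varphi=\varphi D_{i,j}$ and $D_{i,1}\varphi=0$. Hence $\delta_{r+1}\varphi=\varphi\delta_r$, and $J$ is a spectrum.

Let $x_i$ act by $S(x_i)$. These operators commute with one another, with $\delta_r$ and with $\varphi$. Their $p$-th powers vanish, and $S(x_i)$ has degree $2p^{i-1}$ on $J_r$. This defines the action of $A$. The inclusion $1\otimes I\subset J_0$ defines $\iota$.

(1) Let $A_r\subset A$ be the subalgebra generated by $x_1,\dots,x_r$. Define $J^{[m]}$ by using $A_{\max(r,m)}$ in place of $A$ in level $r$. By induction on $r$, it suffices to show that the cokernel of
$$\varphi:S^{p^{r-1}}(A_{r-1}\otimes I)^{(1)}\to S^{p^r}(A_r\otimes I)$$
has values that are free over $k[\delta_r]/(\delta_r^p)$, since the associated complex is then acyclic. Filter this cokernel by the weight in $x_1,\dots,x_{r-1}$. On the graded pieces, $\delta_r$ acts as the derivation $D_{r,1}$. These pieces are free by (Q3), so the cokernel is free.

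(2) The complex $J_r$ is a bounded-below complex of injectives. By the formula for maps into $S^{p^r}(V\otimes I)$, the complex $\operatorname{Hom}(I^{(r)},J_r)$ has as a basis the maps
$$v^{(r)}\mapsto(a\otimes v)^{p^r},\qquad a\in A\text{ a monomial}.$$
These are the maps $a\cdot\iota_r$. They lie in even degrees, so the differential is zero. Formula (1) now shows that $a\mapsto a\cdot\iota$ is an isomorphism $A\to\operatorname{Hom}^*_{\mathcal S_1}(\Sigma^\infty I,J)$. Since $\iota$ is invertible, (2) follows. ∎

Now assume $d<p$. Using levelwise tensor products, set
$$X(V)=\big((V^*\otimes J)^{\otimes d}\big)^{\mathfrak S_d}.$$
An element of $\operatorname{Hom}(V,V')\otimes A$ gives a map $V'^*\otimes J\to V^*\otimes J$, and symmetric tensors of such maps preserve invariants. So $X$ is a dg functor from $\mathcal H^{op}$ to spectra. Define
$$\gamma=X\otimes^{\mathbf L}_{\mathcal H}-,\qquad f^{af}=f^{st}\gamma,\qquad a^{af}(F)(V)=\mathbf R\!\operatorname{Hom}_{\mathcal F}(f^{st}X(V),F).$$
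The last two functors are adjoint by the tensor–Hom adjunction.

*Factorization.* The map $\iota$ induces maps $\Sigma^\infty\Gamma^{d,V}\to X(V)$, natural for the degree-zero morphisms of $\mathcal H$. Since $d!$ is invertible in $k$, taking $\mathfrak S_d$-invariants is exact. Lemma 1(1) therefore shows that the cones of these maps lie in $\mathcal N$. Hence $\gamma z^*\cong\Sigma^\infty$ and $f^{af}z^*\cong f$. Taking right adjoints gives $t^*a^{af}\cong\mathbf Ra$.

*Full faithfulness.* Since $d<p$, each $\Gamma^{d,V}$ is a summand of $V^{*\otimes d}\otimes T$. So $z^*T$ generates $\operatorname{perf}\mathcal H$ as a thick subcategory. It is the multilinear summand of $h^{k^d}$, and
$$\operatorname{End}^*(z^*T)=A^{\otimes d}\rtimes\mathfrak S_d.\tag{2}$$
The functor $\gamma$ sends it to $J^{\otimes d}$, with the evident action of this algebra.

By Lemma 1(2) and Theorem C in degree $1$, the action on $f^{st}J\simeq I$ identifies $A$ with $\operatorname{Ext}^*_{\mathcal F}(I,I)$. By (Q2), $f^{af}$ is therefore bijective on $\operatorname{End}^*(z^*T)$. It follows that $f^{af}$ is fully faithful on $\operatorname{perf}\mathcal H$. Testing against the $h^V$ shows that the unit is invertible there. This proves (M).

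Finally, $d<p\le q$, so Theorem C shows that $\gamma$ is also fully faithful on $\operatorname{perf}\mathcal H$. The image of $\operatorname{perf}\mathcal H$ is the thick subcategory generated by the $\Sigma^\infty\Gamma^{d,V}$, which is $\mathcal S_d^{fin}$. These objects are compact by (1), and $\gamma$ preserves sums. So $\gamma$ is fully faithful on all of $D\mathcal H$ by the usual dévissage [Ke1, §4.2]. ∎

## 5. Proof of Theorem B

Write $x=x_1$ and $C=\mathbb Z/p$. If $\Theta$ existed, the $p$-th elementary symmetric function in $x$ would define a Hochschild class. We compute its $C$-equivariant value on $T$ in two ways. Compatibility with $A^{\otimes d}$ makes it essentially a Steenrod total power. Compatibility with the $\Gamma^{d,V}$ makes it an inflated class. These conclusions contradict (Q5).

### 5.1. Total powers are not inflated

Let $G$ be a finite $p$-group and $N$ a $k[G\times C]$-module. Consider the spectral sequence
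$$E_2^{ij}=H^i(G;H^j(C;N))\Rightarrow H^{i+j}(G\times C;N).$$
Call a class of degree $n$ *inflated* if it has filtration $n$, that is, if it comes from $H^n(G;N^C)$. Transfers from $G$ are inflated, because they come from a coinduced module, which is $C$-acyclic.

The functor $U\mapsto U^{\otimes p}$ preserves quasi-isomorphisms, so it defines a monoidal functor $D(kG)\to D(k[G\times C])$. Applied to a class $c:k\to U[2]$, it gives the total power $P(c)\in H^{2p}(G\times C;U^{\otimes p})$.

**Lemma 2.** *Let $U$ be a finite-dimensional $kG$-module. Let $0\ne c\in H^2(G;U)$, $u\in U^G$ and $\tau\in H^{2p}(C;k)$. Then $P(c)+\tau u^{\otimes p}$ is not inflated.*

*Proof.* By naturality we may replace $U$ by a quotient of least dimension in which $c$ is nonzero. Since $G$ is a $p$-group, there is $0\ne v\in U^G$. Then $c$ dies in $U/kv$, so $c=yv$ for some $y\in H^2(G;k)$. Thus $P(c)=P(y)v^{\otimes p}$.

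For $j>0$ there is the natural identification $H^j(C;U^{\otimes p})\cong U^{(1)}$. Indeed, $C$ permutes a tensor basis freely, apart from the diagonal tensors.

On $H^2(G;k)$ the map $P$ is Frobenius-semilinear: the cross terms in the power of a sum are transfers, and these vanish with trivial coefficients. So by (Q5), $P(c)$ has filtration at least $2$, and its leading term is a nonzero multiple of
$$c^{(1)}\in E_2^{2,2p-2}=H^2(G;U^{(1)}).$$
This element is nonzero, since $U\to U^{(1)}$ is an isomorphism of $\mathbb F_pG$-modules.

The only differential that could hit it starts at $E_2^{0,2p-1}=(U^G)^{(1)}$. That whole group comes from the trivial $G$-module $U^G$, whose spectral sequence degenerates by the Künneth formula. So the differential is zero, and $P(c)$ has filtration exactly $2$.

If $\tau\neq0$ and $u\neq0$, then $\tau u^{\otimes p}$ restricts nontrivially to $C$, so the sum has filtration exactly $0$. Otherwise the sum is $P(c)$. In both cases its filtration is less than $2p$. ∎

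### 5.2. A vanishing lemma

Let $Q\to I$ be a projective resolution in $\mathcal F$, and let $O=\operatorname{End}_{\mathcal F}(Q)^{\otimes d}$. This is a dg algebra with cohomology $\Lambda=A^{\otimes d}$. Tensor products of projectives in $\mathcal F$ are projective, so $Q^{\otimes d}$ is a projective resolution of $T$. By (Q2), the map
$$O\rtimes\mathfrak S_d=\bigoplus_\sigma O\sigma\longrightarrow\operatorname{End}_{\mathcal F}(Q^{\otimes d})\tag{3}$$
is a quasi-isomorphism of dg algebras.

The next lemma uses that $A$ has infinitely many generators. The mechanism is familiar from the Steenrod algebra [MP].

**Lemma 3.** *If $\sigma\ne1$, then $HH^*(O;O\sigma)=0$.*

*Proof.* The filtration of Hochschild cochains by the number of arguments is complete. It therefore suffices to show that $\operatorname{Ext}^{*,*}_{\Lambda\otimes\Lambda}(\Lambda,\Lambda\sigma)=0$.

Choose a tensor slot $i$ moved by $\sigma$, and write $x_{j,i}$ for $x_j$ in that slot. Let $B\cong A$ be the subalgebra of $\Lambda\otimes\Lambda$ generated by the elements
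$$b_j=x_{j,i}\otimes1-1\otimes x_{j,i}.$$
A linear change of variables gives $\Lambda\otimes\Lambda=B\otimes B'$, and $B$ acts on $\Lambda$ through its augmentation. By change of rings, it suffices to show that $\operatorname{Ext}^{*,*}_B(k,\Lambda\sigma)=0$.

On $\Lambda\sigma$, the element $b_j$ acts as $x_{j,i}-x_{j,\sigma(i)}$. So $\Lambda\sigma$ is a free $B$-module on generators of nonnegative degree. The subalgebra $B_{\le r}$ generated by $b_1,\dots,b_r$ is finite-dimensional and self-injective. Hence $\operatorname{Ext}_{B_{\le r}}(k,\Lambda\sigma)$ is just the socle, which lies in internal degrees at least $2(p^r-1)$.

In each fixed internal degree, the bar cochain complex for $B_{\le r}$ is therefore acyclic for large $r$. These complexes form a surjective tower whose limit is the bar cochain complex for $B$. So that complex is acyclic. ∎

### 5.3. The contradiction

Suppose that $d\ge p$ and that $\Theta$ exists. Let $C\subset\mathfrak S_d$ cyclically permute the first $p$ letters.

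**Step 1: a Hochschild class.** We first check that $\Theta(z^*T)\cong T$. Inclusion–exclusion in the decomposition $\Gamma^{d,k^n}=\bigoplus_\lambda\Gamma^{\lambda_1}\otimes\dots\otimes\Gamma^{\lambda_n}$ gives an isomorphism in $\mathcal P_d$:
$$T\oplus\bigoplus_{d-n\text{ odd}}(\Gamma^{d,k^n})^{\oplus\binom dn}\cong\bigoplus_{d-n\text{ even}}(\Gamma^{d,k^n})^{\oplus\binom dn}.$$
Apply $\Theta z^*$ and $f$ to it. The resulting objects have finite-dimensional endomorphism rings, so Krull–Schmidt cancellation gives the claim.

Formula (2) holds for every $d$. Together with (Q2), it shows that $\Theta$ induces a graded automorphism of $A^{\otimes d}\rtimes\mathfrak S_d$. The centre of this algebra is $\Gamma^d(A)$. Indeed, an element with a nonzero $\sigma$-component does not commute with $x_{j,i}$ when $\sigma(i)\ne i$ and $j$ is large. So some element of $\Gamma^d(A)$ is sent to the elementary symmetric function
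$$e=e_p(x_{1,1},\dots,x_{1,d})\in\operatorname{Ext}^{2p}_{\mathcal F}(T,T).$$

Let $\mathcal H'$ be the graded category of modules with objects the $h^V$ and $z^*T$. Every element of $\Gamma^d(A)$ acts strictly centrally on $\mathcal H'$, so it is a Hochschild cocycle.

Let $\mathcal E$ be a small dg category of K-projective complexes in $\mathcal F$, each quasi-isomorphic to $T$ or to some $\Gamma^{d,V}$. We take it full, and large enough to contain all such complexes used below. A cofibrant replacement of the bimodule defining $\Theta$ gives a quasi-equivalence $\mathcal H'\to\mathcal E$. Hochschild cohomology is invariant under quasi-equivalence, compatibly with evaluation at objects. We obtain a class
$$\eta\in HH^{2p}(\mathcal E)\quad\text{whose value on }T\text{ is }e.$$

Such a class can also be evaluated on diagrams. Let $Y:\mathcal K\to\mathcal F$ be a $k$-linear functor with values among $T$ and the $\Gamma^{d,V}$. An objectwise projective resolution of the diagram $Y$ is a dg functor $\tilde Y:\mathcal K\to\mathcal E$. Restricting cochains gives
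$$\eta_Y\in HH^{2p}(\mathcal K;\operatorname{Hom}(\tilde Y,\tilde Y))=\operatorname{Ext}^{2p}_{\operatorname{Fun}(\mathcal K,\mathcal F)}(Y,Y).$$
This class does not depend on $\tilde Y$, as one sees by applying the same restriction to a map of resolutions. It is compatible with restriction of diagrams.

Let $\Pi\subset\mathcal P_d$ be the full subcategory on $T$ and the $\Gamma^{d,V}$. The forgetful functor $\Pi\to\mathcal F$ gives a class $\eta_\Pi$. It restricts to the class
$$\eta_C\in\operatorname{Ext}^{2p}_{\mathcal F^C}(T,T)$$
attached to $T$ with its $C$-action. Here $\mathcal F^C$ is the category of functors with a $C$-action.

**Step 2: restriction to a finite group.** By (Q4) and restriction to a Sylow subgroup, there are a finite $p$-group $G$ and a finite-dimensional $kG$-module $W$ on which $x$ evaluates to a nonzero class
$$c\in H^2(G;U),\qquad U=\operatorname{End}_k(W).$$
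Put $W'=W\oplus k$, with $G$ acting trivially on $k$. Then $W^{\otimes p}\otimes k^{\otimes(d-p)}$ is a $(G\times C)$-summand of $W'^{\otimes d}$. Evaluating at $W'$ and passing to this summand defines a map
$$\rho:\operatorname{Ext}^*_{\mathcal F^C}(T,T)\to H^*(G\times C;U^{\otimes p}).$$

**Step 3: $\rho(\eta_C)$ is inflated.** Evaluation at $W'$ is a $\Pi$-module $\mathrm{ev}$ with an action of $G$. The class $\eta_\Pi$ gives an element of the abutment of
$$H^i(G;\operatorname{Ext}^j_\Pi(\mathrm{ev},\mathrm{ev}))\Rightarrow\operatorname{Ext}^{i+j}_{\Pi\otimes kG}(\mathrm{ev},\mathrm{ev}).$$
As a $\Pi$-module, $\mathrm{ev}=\operatorname{Hom}(\Gamma^{d,W'},-)$ is representable, hence projective. So only the row $j=0$ is nonzero, and our element has filtration $2p$. Restriction along $kC\to\Pi$ and passage to a summand both preserve the filtration. Hence $\rho(\eta_C)$ is inflated.

**Step 4: $\rho(\eta_C)$ is not inflated.** Compute $\eta_C$ using the resolution $Q^{\otimes d}$. Put $R=O\rtimes\mathfrak S_d$, with $C$ acting by conjugation, and put $O^e=O\otimes O^{op}$. The map $kC\to\mathcal E$ factors through $O\rtimes C$. So by (3), $\eta_C$ lies in the image of
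$$HH^{2p}(O\rtimes C;R)=\operatorname{Ext}^{2p}_{O^e\rtimes C}(O,R)\longrightarrow H^{2p}(C;R).$$
The equality is Shapiro's lemma, and the arrow is induced by $k\to O$.

As an $(O^e\rtimes C)$-module, $R=O\oplus R'$ with $R'=\bigoplus_{\sigma\ne1}O\sigma$. Lemma 3 gives
$$\mathbf R\!\operatorname{Hom}_{O^e\rtimes C}(O,R')=\mathbf R\!\operatorname{Hom}_C\big(k,\mathbf R\!\operatorname{Hom}_{O^e}(O,R')\big)=0.$$
Therefore $\eta_C$ lies in the summand $H^{2p}(C;O)$.

Choose a quasi-isomorphism of complexes $A\to\operatorname{End}(Q)$ with $1\mapsto\mathrm{id}$. Its $d$-th tensor power is $C$-equivariant, so it identifies $H^{2p}(C;O)$ with the hypercohomology $H^{2p}(C;A^{\otimes d})$.

The group $C$ permutes the monomial basis of $A^{\otimes d}$. The free orbits contribute transfers. The fixed monomials of degree at most $2p$ are $x^{\otimes p}\otimes1$ and those of the form $1^{\otimes p}\otimes b$, with $b\in A^{\otimes(d-p)}$. Hence
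$$\eta_C=x^{\otimes p}\otimes1+\sum_b\tau_b\,(1^{\otimes p}\otimes b)+(\text{a transfer}),\qquad\tau_b\in H^{2p-|b|}(C;k).$$
The first coefficient is $1$ because forgetting the $C$-action gives $e$.

The map $\rho$ is $H^*(C;k)$-linear and commutes with transfers. It evaluates the first $p$ tensor factors at $W$ and the others at the trivial module $k$. A class of positive degree in $A$ evaluates to zero at $k$, because this evaluation factors through vector spaces. So the terms with $b\ne1$ vanish, and
$$\rho(\eta_C)=P(c)+\tau_1\,\mathrm{id}_W^{\otimes p}+(\text{a transfer}).$$
Transfers are inflated, so Lemma 2 shows that $\rho(\eta_C)$ is not inflated. This contradicts Step 3. ∎

## 6. Remarks on the original statements

**Where the original argument fails.** The proof of [Ch, Theorem 3.4] defines a map on morphisms by $g\mapsto X(i)\circ g\circ\tilde e'_d$, in the notation used there. It asserts that this map is a functor because the cocycle $\tilde e'_d$ is natural. Naturality does not give compatibility with composition: the composite of two images contains an extra factor $\tilde e'_d\circ X(i)$ in the middle.

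**Scope of Theorem B.** By Theorem C, it also rules out a dg equivalence $\operatorname{perf}\mathcal H\simeq\mathcal S_d^{fin}$ compatible with $z^*$ and $\Sigma^\infty$, as in [Ch, Theorem 6.2], for $p\le d\le q$. It does not address triangulated functors with no dg lift; the functor $f^{af}$ of [Ch] has such a lift by definition. It also does not decide the one-twist statement of [Ch2], since Lemma 3 needs infinitely many generators.

**What holds for all $d\le q$.** Let $\mathcal L_d\subset\mathcal S_d$ be the localizing subcategory generated by the image of $\Sigma^\infty$. The factorization, adjunction, unit and full faithfulness assertions of (M) hold with
$$(\mathcal L_d,\ \mathcal S_d^{fin},\ \Sigma^\infty,\ f^{st})\quad\text{in place of}\quad(D\mathcal H,\ \operatorname{perf}\mathcal H,\ z^*,\ f^{af}).$$
The right adjoints exist by Brown representability. The unit is invertible on $\mathcal S_d^{fin}$ by Theorem C, tested on the generators of $\mathcal L_d$.

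This is the form in which we obtain the unit assertion of [Ch, Theorem 5.2(3)]. It cannot hold for an adjoint valued in spectra of all degrees: for $q=p^n$, the spectra $\Sigma^\infty I$ and $\Sigma^\infty I^{(n)}$ have different degrees but the same image.
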